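\documentclass{amsart}
\usepackage{amssymb,enumitem,hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\setm}[2]{\{#1\mid #2\}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\XAB}{X_{\mathsf{AB}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The co-Hopfian property for countable abelian groups]{The complexity of the co-Hopfian property for countable abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the countable abelian groups which are not isomorphic to any of their proper subgroups form a complete co-analytic set. This solves a problem left open by Paolini and Shelah. Completeness holds already for pure subgroups of $\prod_p\Z/p\Z$, and we determine exactly which torsion subgroups allow it. The same construction shows that the epimorphism relation on countable torsion-free abelian groups is a complete analytic quasi-order.
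\end{abstract}
\maketitle

\section{Introduction}

A group is \emph{co-Hopfian} if each of its one-to-one endomorphisms is onto, and it is \emph{Hopfian} if each of its surjective endomorphisms is one-to-one. A subset of a Polish space is \emph{co-analytic} if its complement is the projection of a Borel set. It is \emph{complete co-analytic} if, in addition, every co-analytic subset of the Baire space is its preimage under a continuous map. Such a set is never Borel.

The groups with domain $\omega$ form a Polish space, in which the two properties above are co-analytic by their very definition. If one of them is complete on a class of groups, then on that class the quantifier over endomorphisms cannot be replaced by any countable list of conditions on elements, however deeply nested. Thomas~\cite{Tho} asked whether they are complete on the class of all countable groups.

\begin{theorem}[Paolini--Shelah~\cite{PSb}]\label{thm:PS}
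The Hopfian groups are complete co-analytic among countable torsion-free abelian groups. The co-Hopfian groups are complete co-analytic among countable nilpotent groups of class two.
\end{theorem}

Paolini and Shelah obtained the same conclusion for rigid and for endo-rigid torsion-free abelian groups, and they left open the case of co-Hopfian abelian groups. Here the usual codings are of no use, because a torsion-free abelian group is co-Hopfian only if it is a finite-dimensional vector space over $\Q$. Countable torsion groups are too simple as well (see~\cite{BP}). So the problem is about mixed groups, and in~\cite{PSb} it is reduced to a question on subgroups of the profinite groups $\prod_p B_p$, where each $B_p$ is a finite abelian $p$-group.

A method for controlling one-to-one homomorphisms of abelian groups was introduced by Calderoni~\cite{Cal}. It has two ingredients. The first, taken from Prze\'zdziecki~\cite{Prz}, is to realize a ring spanned by combinatorial maps through Corner's theorem~\cite{Cor63}, so that every group homomorphism is a linear combination of such maps. The second is to add finite objects to the construction, called embeddability detectors, which test whether a linear combination is one-to-one. The resulting groups are torsion-free and have size at least the continuum.

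In this paper we carry out both steps inside a product of finite cyclic groups. Homomorphisms become coherent sequences of linear combinations of monomials in the nodes of a tree, and this allows the groups to be countable. The detectors are the finite cyclic factors. A homomorphism is one-to-one exactly when it is one-to-one on each detector, and in that case it permutes each detector. We obtain the following.

\begin{theorem}\label{thm:main}
The set of co-Hopfian groups is complete co-analytic in the space of countable abelian groups. This is witnessed by groups isomorphic to pure subgroups of $\prod_p\Z/p\Z$ that contain $\bigoplus_p\Z/p\Z$.
\end{theorem}

Since abelian groups are nilpotent, this also gives a new proof of the second half of Theorem~\ref{thm:PS}.

Section~\ref{sec:prelim} collects the background. In Section~\ref{sec:real} we construct countable groups with prescribed homomorphisms, and in Section~\ref{sec:main} we deduce Theorem~\ref{thm:main}. In Section~\ref{sec:torsion} we solve the problem separately for each possible torsion subgroup. We write $tG$ for the torsion subgroup of $G$ and $G[m]$ for $\setm{g\in G}{mg=0}$.

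\begin{theorem}\label{thm:torsion}
Let $B$ be a countable torsion abelian group, and let $X_B$ be the space of countably infinite abelian groups $G$ with $tG\cong B$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $B[p]$ is infinite for some prime $p$, then no group in $X_B$ is co-Hopfian.
\item If every $B[p]$ is finite and the reduced part of $B$ is finite, then $G\in X_B$ is co-Hopfian if and only if $G/tG$ is divisible of finite rank. This is a Borel condition.
\item If every $B[p]$ is finite and the reduced part of $B$ is infinite, then the co-Hopfian groups in $X_B$ form a complete co-analytic set. If $B$ is reduced, this is witnessed by pure subgroups of the product $\prod_pB_p$ of its primary components.
\end{enumerate}
\end{theorem}

The new part is (iii). Part (i) is essentially the countable case of \cite[Theorem~1.1]{PSa}, and (ii) is elementary; we include proofs of both.

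In Section~\ref{sec:qo} we apply the construction to quasi-orders. Calderoni and Thomas~\cite{CT} proved that embeddability is a complete analytic quasi-order on countable torsion-free abelian groups. The epimorphism relation was shown to be complete on countable graphs by Camerlo~\cite{Cam}, and on countable groups by Gao, Li, Nies and Paolini~\cite{GLNP}, who use non-abelian groups. To our knowledge the abelian case is new.

\begin{theorem}\label{thm:qo}
The following are complete analytic quasi-orders:
\begin{enumerate}[label={\upshape(\roman*)}]
\item embeddability between countable pure subgroups of $\prod_p\Z/p\Z$;
\item the epimorphism relation between countable torsion-free abelian groups.
\end{enumerate}
\end{theorem}

\section{Preliminaries}\label{sec:prelim}

From now on all groups are abelian. Our references are \cite{Kec} for descriptive set theory and \cite{Fuc} for groups.

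\subsection{Spaces of countable groups}
Let $\XAB$ be the Polish space of abelian groups with domain $\omega$. The co-Hopfian groups form a co-analytic subset of $\XAB$, since being a one-to-one endomorphism of $G$ which is not onto is a Borel property of a pair $(G,f)\in\XAB\times\omega^\omega$.

\begin{remark}\label{rem:coding}
Fix $U\in\XAB$. Any infinite subgroup of $U$ becomes an element of $\XAB$ when its members are listed in increasing order, and this operation is continuous. Suppose that $x\mapsto G_x$ assigns infinite subgroups of $U$ to the points of a Polish space, and that $\setm{x}{u\in G_x}$ is clopen for each $u\in U$. Then we may regard $x\mapsto G_x$ as a continuous map into $\XAB$. All our reductions are of this kind.
\end{remark}

\subsection{Trees and Borel reducibility}
A \emph{tree} on $\omega$ is a nonempty subset of $\omega^{<\omega}$ closed under initial segments. It is \emph{well-founded} if it has no infinite branch. The well-founded trees form a complete co-analytic subset of the space of trees \cite[27.1]{Kec}.

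An analytic quasi-order $Q$ is \emph{complete} if for every analytic quasi-order $R$ on a standard Borel space there is a Borel map $F$ such that $x\mathrel{R}y\Leftrightarrow F(x)\mathrel{Q}F(y)$. It suffices to consider quasi-orders $R$ on $2^\omega$. For these we use the following normal form, in which sequences of the same length are added coordinatewise.

\begin{theorem}[Louveau--Rosendal~{\cite[Theorem 2.4]{LR}}]\label{thm:LR}
For every analytic quasi-order $R$ on $2^\omega$ there is a tree $S$ on $2\times2\times\omega$ such that:
\begin{enumerate}[label={\upshape(\alph*)}]
\item $x\mathrel{R}y$ if and only if there is $\alpha\in\omega^\omega$ with $(x\res n,y\res n,\alpha\res n)\in S$ for all $n$;
\item $(u,u,s)\in S$ whenever $u\in 2^{<\omega}$ and $s\in\omega^{<\omega}$ have the same length;
\item if $(u,v,s)\in S$ and $(v,w,s')\in S$, then $(u,w,s+s')\in S$.
\end{enumerate}
\end{theorem}

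\subsection{Co-Hopfian groups}
A direct summand of a co-Hopfian group is co-Hopfian. Recall also that divisible subgroups and bounded pure subgroups are direct summands. For a homomorphism $f\colon G\to G'$ we denote by $\bar f\colon G/tG\to G'/tG'$ the induced map.

\begin{lemma}\label{lem:socle}
Suppose that $G[p]$ is finite for every prime $p$, and let $f$ be a one-to-one endomorphism of $G$. Then $\bar f$ is one-to-one, and $f$ is onto if and only if $\bar f$ is onto.
\end{lemma}
\begin{proof}
If $f(g)\in tG$, then $f(mg)=0$ for some $m\ge1$, so $g\in tG$. Thus $\bar f$ is one-to-one. Every $G[m]$ with $m\geq 1$ is finite, so it is permuted by $f$. Hence $f(tG)=tG$, which gives the second assertion.
\end{proof}

\section{Existence of groups with prescribed homomorphisms}\label{sec:real}

The results of this section are in the style of Corner's realization theorems. Pinning down a homomorphism by algebraically independent elements is the method of \cite{Cor63}. Inverse limits appear as endomorphism rings of countable groups in \cite{Cor67}, and rings are realized for mixed groups, modulo maps with torsion image, in \cite{CG}. We need to know in addition which homomorphisms are one-to-one, so we give a direct construction.

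\subsection{Towers and their multipliers}

\begin{definition}
A \emph{tower} is a sequence of polynomial rings $A_n$ over $\Q$, each in countably many (possibly zero) variables, together with $\Q$-algebra homomorphisms $\partial_n\colon A_{n+1}\to A_n$, for $n\in\omega$. Given a countable set $I$, a \emph{marking} of the tower is a family $\W=(W_{n,i})_{n\in\omega,\,i\in I}$, where $W_{n,i}$ is a $\Q$-subspace of $A_n$.

For two markings $\W$ and $\W'$, let $(\W':\W)$ be the set of all $r\in\prod_nA_n$ such that
\[
\partial_n(r_{n+1})=r_n\quad\text{and}\quad r_nW_{n,i}\subseteq W'_{n,i}\qquad\text{for all $n\in\omega$ and $i\in I$.}
\]
\end{definition}

\begin{notation}
In the rest of this section a tower and a set $I$ are fixed. We take variables $\lambda$, $\mu$ and $\eta_i$, for $i\in I$, that occur in no $A_n$, and call them \emph{new}. Let $\Xi$ be the countable set consisting of the new variables and the variables of all the $A_n$, and let $K=\Q(\Xi)$ be the field of rational functions. The ring $K^\omega$ acts coordinatewise on the space $K^{(\omega)}$ of finitely supported sequences. The $n$-th unit vector is denoted by $e_n$.
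\end{notation}

\begin{definition}
For a marking $\W$, let $V\W$ be the set of all $v\in K^{(\omega)}$ of the form
\begin{equation}\label{eq:V}
v_n=a_n+\sum_{i\in I}w_{n,i}\,\eta_i+b_n\,\mu+\partial_n(b_{n+1})\,\lambda\qquad(n\in\omega),
\end{equation}
where $a_n,b_n\in A_n$, $w_{n,i}\in W_{n,i}$, $b_0=0$, and only finitely many of these coefficients are nonzero.
\end{definition}

This is a countable vector space over $\Q$, and the coefficients in \eqref{eq:V} are determined by $v$. It contains every $e_n$. Taking $b_{n+1}=1$, we see that it also contains $c_n=\lambda e_n+\mu e_{n+1}$. Every $V\W$ is a subspace of the space given by the \emph{full marking} $W_{n,i}=A_n$.

\begin{lemma}\label{lem:mult}
Let $r\in K^\omega$. Then $r\cdot V\W\subseteq V\W'$ if and only if $r\in(\W':\W)$.
\end{lemma}
\begin{proof}
Let $r\in(\W':\W)$ and $v\in V\W$. Since $r_n\partial_n(b_{n+1})=\partial_n(r_{n+1}b_{n+1})$, the vector $rv$ has the form \eqref{eq:V} with coefficients $r_na_n$, $r_nw_{n,i}$ and $r_nb_n$. So it lies in $V\W'$.

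Conversely, assume $r\cdot V\W\subseteq V\W'$. From $re_n\in V\W'$ we learn that $r_n$ is a polynomial over $A_n$ in the new variables. The $n$-th coordinate of $rc_n\in V\W'$ is $r_n\lambda$, and by \eqref{eq:V} it has degree at most one in the new variables. Therefore $r_n\in A_n$ for all $n$.

Now write $rc_n=r_n\lambda e_n+r_{n+1}\mu e_{n+1}$ in the form \eqref{eq:V}. The coefficient of $\mu$ in coordinate $n+1$ gives $b_{n+1}=r_{n+1}$, and then the coefficient of $\lambda$ in coordinate $n$ gives $\partial_n(r_{n+1})=r_n$. Finally, if $w\in W_{n,i}$, then $w\eta_ie_n\in V\W$. Hence $r_nw\eta_ie_n\in V\W'$, that is, $r_nw\in W'_{n,i}$.
\end{proof}

\subsection{Existence of mixed groups with prescribed homomorphisms}\label{sub:mixed}

Let $P$ be an infinite set of primes. For $p\in P$ let $C_p=\Z/p^{m_p}\Z$, where $m_p\ge1$, and consider the ring
\[
\Pi=\prod_{p\in P}C_p .
\]
Its torsion subgroup is the ideal $t\Pi=\bigoplus_{p\in P}C_p$. An element of $\Pi$ is invertible modulo $t\Pi$ if and only if all but finitely many of its coordinates are units. The next lemma is a version of the familiar fact that an ultraproduct of finite prime fields of distinct characteristics has infinite transcendence degree.

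\begin{lemma}\label{lem:field}
There is a unital ring embedding of $K$ into $\Pi/t\Pi$.
\end{lemma}
\begin{proof}
List the nonzero elements of $\Z[\Xi]$ as $F_0,F_1,\dots$. For $p\in P$, let $k(p)$ be the largest $k\le p$ for which there is a point $d\in\Z^\Xi$ such that $p$ divides none of $F_0(d),\dots,F_{k-1}(d)$. Let $d_p$ be such a point for $k=k(p)$.

For fixed $k$, the polynomial $F_0\cdots F_{k-1}$ takes a nonzero value at some integer point, and only finitely many primes divide that value. So $k(p)$ tends to infinity with $p$. Consequently the homomorphism
\[
\Z[\Xi]\to\Pi/t\Pi,\qquad F\mapsto (F(d_p))_{p\in P}+t\Pi,
\]
sends every nonzero polynomial to a unit. It therefore extends to the field $K$.
\end{proof}

We regard $K$ as a subring of $\Pi/t\Pi$. Split $P$ into infinite sets $P_0,P_1,\dots$, and let $\varepsilon_n\in\Pi/t\Pi$ be the class of the characteristic function of $P_n$. These are nonzero orthogonal idempotents. As $K$ is a field, the map $v\mapsto\sum_nv_n\varepsilon_n$ is one-to-one on $K^{(\omega)}$. We use it to regard $K^{(\omega)}$ as a subspace of $\Pi/t\Pi$, so that $e_n=\varepsilon_n$.

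\begin{definition}
For a marking $\W$, let $G\W=\setm{g\in\Pi}{g+t\Pi\in V\W}$.
\end{definition}

The group $G\W$ is countably infinite, its torsion subgroup is $t\Pi$, and $G\W/t\Pi=V\W$. It is pure in $\Pi$, because $\Pi/G\W$ is a vector space over $\Q$.

\begin{proposition}\label{prop:mixed}
Let $\W$ and $\W'$ be markings.
\begin{enumerate}[label={\upshape(\roman*)}]
\item For every homomorphism $f\colon G\W\to G\W'$, the map $\bar f$ is the multiplication by some $r\in(\W':\W)$.
\item If $r\in(\W':\W)$ and $r_n\neq0$ for all $n$, then there is a one-to-one homomorphism $f\colon G\W\to G\W'$ such that $\bar f$ is the multiplication by $r$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) The map $f$ sends each $C_p$ into the $p$-primary component of $\Pi$, which is $C_p$. So there is $\rho\in\Pi$ such that $f(g)=\rho g$ for all $g\in t\Pi$. The homomorphism $g\mapsto f(g)-\rho g$ from $G\W$ to $\Pi$ then factors through the divisible group $V\W$. A product of finite groups has no nonzero divisible subgroup, so $f(g)=\rho g$ for all $g\in G\W$.

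Let $\bar\rho=\rho+t\Pi$. The element $\bar\rho\varepsilon_n=\bar f(e_n)$ belongs to $V\W'$ and is fixed under multiplication by $\varepsilon_n$. Hence it equals $r_n\varepsilon_n$ for some $r_n\in K$. It follows that $\bar f(v)=rv$ for all $v\in V\W$, and Lemma~\ref{lem:mult} gives $r\in(\W':\W)$.

(ii) Each $r_n$ is a unit of $\Pi/t\Pi$. After changing finitely many coordinates of a representative, we find a unit $\rho_n$ of $\Pi$ that represents $r_n$. Let $\rho\in\Pi$ agree with $\rho_n$ on $P_n$, for every $n$. Then $\rho$ is a unit of $\Pi$, and $\bar\rho\varepsilon_n=r_n\varepsilon_n$ for all $n$. So $\bar\rho v=rv$ for $v\in V\W$. By Lemma~\ref{lem:mult}, the multiplication by $\rho$ maps $G\W$ into $G\W'$, and it is one-to-one.
\end{proof}

\begin{remark}
The proof of (i) shows in what sense the groups $C_p$ are detectors: $f$ is one-to-one exactly when it is one-to-one on every $C_p$. Their finiteness is what makes Lemma~\ref{lem:socle} applicable. In (ii) we may have to correct $\rho$ at infinitely many primes. This is harmless, since each $P_n$ contains only finitely many of them and each element of $V\W$ involves only finitely many $\varepsilon_n$.
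\end{remark}

\subsection{Existence of torsion-free groups with prescribed homomorphisms}

This variant is used only in Section~\ref{sec:qo}. Let $p_0,p_1,\dots$ be distinct primes. We write $\Z_p$ and $\Q_p$ for the $p$-adic integers and the $p$-adic numbers. Since $\Z_p$ is uncountable, for each $n$ there is a field embedding $\iota_n\colon K\to\Q_{p_n}$ that maps $\Xi$ into $\Z_{p_n}$.

\begin{definition}
For a marking $\W$, let
\[
H\W=\setm{v\in V\W}{\iota_n(v_n)\in\Z_{p_n}\text{ for all }n}.
\]
\end{definition}

This is a countable torsion-free group. It contains every $e_n$, and it contains a nonzero integer multiple of each nonzero element of $V\W$.

\begin{proposition}\label{prop:tf}
The homomorphisms $H\W\to H\W'$ are exactly the multiplications by those $r\in(\W':\W)$ that satisfy $\iota_n(r_n)\in\Z_{p_n}$ for all $n$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:mult}, every such $r$ maps $H\W$ into $H\W'$. Conversely, let $f\colon H\W\to H\W'$ be a homomorphism, and let $r_n$ be the $n$-th coordinate of $f(e_n)$. Then $\iota_n(r_n)\in\Z_{p_n}$.

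The group $H\W/\Z e_n$ is $p_n$-divisible. Indeed, given $h\in H\W$, choose an integer $m$ with $\iota_n(h_n)-m\in p_n\Z_{p_n}$. Then $(h-me_n)/p_n\in H\W$, because $p_n$ is a unit of $\Z_{p_k}$ for $k\neq n$. The homomorphism
\[
H\W\to\Z_{p_n},\qquad h\mapsto\iota_n\big(f(h)_n-r_nh_n\big),
\]
vanishes on $e_n$. So its image is a $p_n$-divisible subgroup of $\Z_{p_n}$, and hence is zero. Thus $f$ is the multiplication by $r$. It follows that $r\cdot V\W\subseteq V\W'$, and we conclude by Lemma~\ref{lem:mult}.
\end{proof}

\section{The co-Hopfian property for pure subgroups of $\Pi$}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. We keep the ring $\Pi$ of Subsection~\ref{sub:mixed} arbitrary, as this generality is needed in Section~\ref{sec:torsion}.

Take a variable $\xi_s$ for each $s\in\omega^{<\omega}$, and consider the tower
\[
A_n=\Q[\xi_s\mid s\in\omega^n],\qquad \partial_n(\xi_s)=\xi_{s\res n}\quad(s\in\omega^{n+1}).
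\]
We let $I$ be a singleton and drop the index $i$.

\begin{definition}
For a tree $T$ on $\omega$, let $\W^T$ be the marking given by the subrings
\[
W^T_n=\Q[\xi_s\mid s\in T\cap\omega^n],
\]
and let $G_T=G\W^T$.
\end{definition}

Each $W^T_n$ is a ring containing $1$. Therefore
\begin{equation}\label{eq:lim}
(\W^T:\W^T)=\Big\{r\in\prod_nW^T_n \Bigm| \partial_n(r_{n+1})=r_n\text{ for all }n\Big\}.
\end{equation}

\begin{lemma}\label{lem:cont}
The map $T\mapsto G_T$ is continuous.
\end{lemma}
\begin{proof}
Let $U$ be the group given by the full marking, and let $g\in U$. Write $g+t\Pi$ in the form \eqref{eq:V}. Then $g\in G_T$ if and only if $s\in T$ for each of the finitely many variables $\xi_s$ that occur in the coefficients $w_n$. This is a clopen condition on $T$, so Remark~\ref{rem:coding} applies.
\end{proof}

\begin{lemma}\label{lem:ill}
If $T$ has an infinite branch, then $G_T$ is not co-Hopfian.
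\end{lemma}
\begin{proof}
Let $\beta$ be a branch and put $r_n=\xi_{\beta\res n}$. By \eqref{eq:lim} we have $r\in(\W^T:\W^T)$. Proposition~\ref{prop:mixed}(ii) gives a one-to-one endomorphism $f$ of $G_T$ such that $\bar f$ is the multiplication by $r$. If $rv=e_0$, then $v_0=\xi_\emptyset^{-1}$. All coordinates of elements of $V\W^T$ are polynomials, so $e_0$ is not in the image of $\bar f$. Hence $f$ is not onto.
\end{proof}

For the converse we read a branch off a linear combination. Following supports in this way is a standard device; compare the proof of \cite[Lemma 3.2]{GS}.

\begin{lemma}\label{lem:well}
Let $T$ be well-founded. Then for every endomorphism $f$ of $G_T$, the map $\bar f$ is the multiplication by a rational number. Consequently $G_T$ is co-Hopfian.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:mixed}(i), $\bar f$ is the multiplication by some $r$ in the ring \eqref{eq:lim}. Suppose that a variable $\xi_s$ occurs in $r_n$. Since $r_n=\partial_n(r_{n+1})$, some variable $\xi_{s'}$ with $s'\res n=s$ occurs in $r_{n+1}$, and $s'\in T$ because $r_{n+1}\in W^T_{n+1}$. Repeating this step produces an infinite branch of $T$, which is impossible. So all the $r_n$ are constant. As the maps $\partial_n$ fix $\Q$, they are all equal to one rational number $q$.

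Assume now that $f$ is one-to-one. By Lemma~\ref{lem:socle} so is $\bar f$, and thus $q\neq0$. Then $\bar f$ maps the vector space $V\W^T$ onto itself, and $f$ is onto by Lemma~\ref{lem:socle} again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P$ be the set of all primes and let $m_p=1$. Each $G_T$ is then a pure subgroup of $\prod_p\Z/p\Z$ containing $\bigoplus_p\Z/p\Z$. By Lemmas~\ref{lem:cont}, \ref{lem:ill} and~\ref{lem:well}, the map $T\mapsto G_T$ is a continuous reduction of the set of well-founded trees to the co-analytic set of co-Hopfian groups.
\end{proof}

\begin{corollary}
No sentence of $L_{\omega_1\omega}$ defines the co-Hopfian groups among the countable abelian groups. Moreover, the set of indices of computable co-Hopfian abelian groups is $\Pi^1_1$-complete.
\end{corollary}
\begin{proof}
The models of such a sentence would form a Borel set. For the second assertion, the index set is clearly $\Pi^1_1$, so it suffices to compute $G_T$ uniformly from $T$. By the proof of Lemma~\ref{lem:cont}, we only need a computable presentation of $U$ in which the coefficients \eqref{eq:V} of an element can be computed.

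With $\Pi=\prod_p\Z/p\Z$, choose the sets $P_n$ computably. The points $d_p$ of Lemma~\ref{lem:field} can be found by a finite search modulo $p$. For $v\in U/t\Pi$ define $\sigma(v)\in\Pi$ as follows. Its coordinate at $p\in P_n$ is $v_n(d_p)$ if $p$ divides no denominator of the polynomial $v_n$, and is $0$ otherwise. Then $\sigma(v)$ represents $v$, so each element of $U$ is uniquely of the form $\sigma(v)+c$ with $c\in t\Pi$. The element $\sigma(v)+\sigma(v')-\sigma(v+v')$ is supported on the primes that divide a denominator of $v$ or $v'$, and so it can be computed. Hence addition is computable on the pairs $(v,c)$.
\end{proof}

\section{The co-Hopfian property for a prescribed torsion subgroup}\label{sec:torsion}

We begin with the obstruction behind Theorem~\ref{thm:torsion}(i). For reduced groups it is due to Paolini and Shelah \cite[Theorem 1.1]{PSa}, and for $p$-groups it goes back to \cite{BP}. As in \cite{PSa}, we use a pointwise finite sum of homomorphisms into cyclic subgroups.

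\begin{lemma}\label{lem:infinite}
If $G$ is countable and $G[p]$ is infinite, then $G$ is not co-Hopfian.
\end{lemma}
\begin{proof}
Consider the descending chain of subgroups $G[p]\cap p^nG$. Suppose first that it is constant from $n$ on, and let $B_p$ be the $p$-primary component of $G$. All elements of order $p$ in $p^nB_p$ have infinite height, so $p^nB_p$ is divisible. Thus $B_p$ is the direct sum of a divisible group and a bounded one. Both are summands of $G$, and one of them has infinitely many elements of order $p$. So $G$ has a summand $C^{(\omega)}$, where $C\neq 0$ is cyclic or a Pr\"ufer group, and this summand is not co-Hopfian.

Suppose now that the chain drops infinitely often. We claim that for every $m$ and every finitely generated $F\le G$, and for all large $\ell$, we have
\[
G[p]\cap p^mG\not\subseteq F+p^\ell G .
\]
Indeed, if $F$ has $j$ generators, then its image in $G/p^\ell G$ has at most $p^j$ elements killed by $p$. For large $\ell$, the image of $G[p]\cap p^mG$ has more than $p^j$ elements.

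Enumerate $G$ as $g_0,g_1,\dots$ and put $\ell_{-1}=1$. By recursion on $k\ge0$ we define $y_k,z_k\in G$ and an integer $\ell_k\ge\ell_{k-1}$. Let $F_k=\langle g_j,y_j\mid j<k\rangle$. By the claim we can choose $\ell_k$ and
\[
z_k\in \big(G[p]\cap p^{2\ell_{k-1}}G\big)\setminus\big(F_k+p^{\ell_k}G\big).
\]
Then we choose $y_k\in p^{\ell_{k-1}}G$ with $p^{\ell_{k-1}-1}y_k=z_k$. The order of $y_k$ is $p^{\ell_{k-1}}$. Since $z_k\notin F_k$, we have $\langle y_k\rangle\cap F_k=0$, so the sum $Y=\sum_k\langle y_k\rangle$ is direct.

The group $\langle y_{k+1}\rangle$ is an injective module over $\Z/p^{\ell_k}\Z$. Hence there is a homomorphism $h_k\colon G\to\langle y_{k+1}\rangle$ that vanishes on $F_k+p^{\ell_k}G$ and sends $z_k$ to $z_{k+1}$. As $h_k(g_j)=0$ for $k>j$, the sum $h=\sum_kh_k$ is a well-defined homomorphism $G\to Y$. Moreover $h_k(y_j)=0$ whenever $j\neq k$. So $h$ maps $\langle y_k\rangle$ into $\langle y_{k+1}\rangle$, and $h(z_k)=z_{k+1}$.

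Suppose that $x-h(x)=c$ with $c\in\langle y_0\rangle$. Then $x\in Y$, and its components satisfy $x_0=c$ and $x_{k+1}=h(x_k)$. For $c=0$ this forces $x=0$. For $c=z_0$ it forces $x_k=z_k\neq0$ for all $k$, which is impossible in a direct sum. Therefore $\mathrm{id}_G-h$ is one-to-one and omits $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torsion}]
The set $X_B$ is Borel in $\XAB$, since it is defined by relativizing a Scott sentence of $B$ to the torsion elements. Part (i) is Lemma~\ref{lem:infinite}.

(ii) Here $tG$ is the direct sum of a divisible group and a finite group, so $G\cong tG\oplus G/tG$. If $G$ is co-Hopfian, then so is $G/tG$. Multiplication by a nonzero integer is one-to-one on $G/tG$, hence onto. So $G/tG$ is a vector space over $\Q$, necessarily of finite dimension. The converse follows from Lemma~\ref{lem:socle}.

(iii) A reduced $p$-group with finitely many elements of order $p$ is finite. So the reduced part of $B$ has a nonzero finite $p$-component for infinitely many primes $p$. Let $P$ be the set of these primes, and let $C_p$ be a nonzero cyclic summand of that component. With $\Pi=\prod_{p\in P}C_p$ we can write $B=t\Pi\oplus B'$. For a tree $T$ define
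\[
G'_T=G_T\oplus B'\in X_B .
\]
The map $T\mapsto G'_T$ is continuous, as in Lemma~\ref{lem:cont}. If $T$ has an infinite branch, then $G'_T$ is not co-Hopfian by Lemma~\ref{lem:ill}.

Let $T$ be well-founded, and let $f$ be a one-to-one endomorphism of $G'_T$. Restrict $f$ to $G_T$ and compose it with the projection onto $G_T$. The resulting endomorphism of $G_T$ induces the same map as $f$ on $G'_T/B=V\W^T$. By Lemma~\ref{lem:well}, $\bar f$ is therefore the multiplication by a rational number. By Lemma~\ref{lem:socle} this number is nonzero and $f$ is onto. So $G'_T$ is co-Hopfian.

Finally, suppose that $B$ is reduced. Then $\prod_pB_p=\Pi\times\prod_pB'_p$. Since $G_T$ is pure in the first factor and $B'$ is pure in the second, $G'_T$ is a pure subgroup of $\prod_pB_p$.
\end{proof}

\section{The embeddability and epimorphism relations}\label{sec:qo}

To prove Theorem~\ref{thm:qo} we change the tower. Let
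\[
A_n=\Q[z_0,\dots,z_{n-1}],
\]
and let $\partial_n$ send $z_n$ to $1$ and fix the other variables. For $s\in\omega^n$ write $z^s=\prod_{k<n}z_k^{s(k)}$. Thus $z^sz^{s'}=z^{s+s'}$, and $\partial_n(z^s)=z^{s\res n}$ for $s\in\omega^{n+1}$. Multiplication by a monomial will play the role of the translations of trees used by Ferenczi, Louveau and Rosendal~\cite{FLR}.

Fix an analytic quasi-order $R$ on $2^\omega$ and a tree $S$ as in Theorem~\ref{thm:LR}. Let $I=2^{<\omega}$. For $x\in2^\omega$ define the marking $\W^x$ by
\[
W^x_{n,u}=\operatorname{span}_\Q\setm{z^s}{(u,x\res n,s)\in S}.
\]
This space is zero unless $u$ has length $n$, and it depends only on $x\res n$. By Remark~\ref{rem:coding}, the maps $x\mapsto G\W^x$ and $x\mapsto H\W^x$ are continuous.

\begin{lemma}\label{lem:R}
Let $x,y\in2^\omega$.
\begin{enumerate}[label={\upshape(\roman*)}]
\item If $x\mathrel{R}y$, then $(z^{\alpha\res n})_n\in(\W^y:\W^x)$ for some $\alpha\in\omega^\omega$.
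\item If some $r\in(\W^y:\W^x)$ has $r_0\neq0$, then $x\mathrel{R}y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), take $\alpha$ as in clause (a) of Theorem~\ref{thm:LR} and apply clause (c).

For (ii), clause (b) gives $1\in W^x_{n,x\res n}$, so $r_n\in W^y_{n,x\res n}$. Hence $(x\res n,y\res n,s)\in S$ for every monomial $z^s$ that occurs in $r_n$. The monomial $z^\emptyset=1$ occurs in $r_0$. If $z^s$ occurs in $r_n=\partial_n(r_{n+1})$, then $z^{s'}$ occurs in $r_{n+1}$ for some $s'$ extending $s$. So there is $\alpha\in\omega^\omega$ such that $z^{\alpha\res n}$ occurs in $r_n$ for all $n$. By clause (a), $x\mathrel{R}y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qo}]
Both relations are clearly analytic.

(i) Take $\Pi=\prod_p\Z/p\Z$. If $x\mathrel{R}y$, then $G\W^x$ embeds into $G\W^y$ by Lemma~\ref{lem:R}(i) and Proposition~\ref{prop:mixed}(ii). Conversely, let $f$ be such an embedding, and let $r$ be given by Proposition~\ref{prop:mixed}(i). Since $f$ preserves the orders of elements, $r_0e_0=\bar f(e_0)\neq0$. So $x\mathrel{R}y$ by Lemma~\ref{lem:R}(ii).

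(ii) Let $L$ be the free $\Z[1/p_0]$-module of rank $\aleph_0$, and put $E_x=H\W^x\oplus L$. The map $x\mapsto E_x$ is continuous. We show that $x\mathrel{R}y$ if and only if there is an epimorphism $E_x\to E_y$.

Assume $x\mathrel{R}y$. By Lemma~\ref{lem:R}(i) and Proposition~\ref{prop:tf}, the multiplication by some $(z^{\alpha\res n})_n$ is a homomorphism $f\colon H\W^x\to H\W^y$. It leaves coordinate $0$ unchanged. By \eqref{eq:V}, the projection of $V\W^x$ to coordinate $0$ is $\Q+\Q\eta_\emptyset+\Q\lambda$. The projection of $H\W^x$ is
\[
\setm{c\in\Q+\Q\eta_\emptyset+\Q\lambda}{\iota_0(c)\in\Z_{p_0}},
\]
because $\Q_p=\Q+\Z_p$, so that the other coordinates of a vector can be made integral by subtracting rational multiples of the $e_n$ with $n\geq1$. This group does not depend on $x$. It follows that
\[
H\W^y=f(H\W^x)+N,\qquad\text{where }N=\setm{h\in H\W^y}{h_0=0}.
\]
The group $N$ is a countable $\Z[1/p_0]$-module, so there is an epimorphism $g\colon L\to N$. Now $E_x\cong H\W^x\oplus L\oplus L$, and $(h,l,l')\mapsto(f(h)+g(l),l')$ maps this group onto $E_y$.

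Conversely, let $\varphi\colon E_x\to E_y$ be an epimorphism, and let $\pi\colon E_y\to H\W^y$ be the projection. The homomorphism $E_x\to\Z_{p_0}$ given by $a\mapsto\iota_0(\pi\varphi(a)_0)$ is nonzero, since $e_0\in H\W^y$. It vanishes on $L$, which is $p_0$-divisible. So it is nonzero on $H\W^x$. By Proposition~\ref{prop:tf}, the restriction of $\pi\varphi$ to $H\W^x$ is the multiplication by some $r\in(\W^y:\W^x)$, and we have just seen that $r_0\neq0$. Lemma~\ref{lem:R}(ii) yields $x\mathrel{R}y$.
\end{proof}

Our construction gives no information on the isomorphism problem for co-Hopfian groups. An isomorphism $G\W\to G\W'$ induces a multiplication by some $r$ whose coordinates are units of polynomial rings. So $r$ is a nonzero rational number, and $\W=\W'$. We do not know the answer to the following.

\begin{question}
Is the isomorphism relation Borel on every Borel set of countable co-Hopfian abelian groups?
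\end{question}

\begin{thebibliography}{99}

\bibitem{BP} R.~A. Beaumont and R.~S. Pierce, \emph{Partly transitive modules and modules with proper isomorphic submodules}, Trans. Amer. Math. Soc. \textbf{91} (1959), 209--219.

\bibitem{Cal} F.~Calderoni, \emph{The complexity of the embeddability relation between torsion-free abelian groups of uncountable size}, J. Symb. Log. \textbf{83} (2018), 703--716.

\bibitem{CT} F.~Calderoni and S.~Thomas, \emph{The bi-embeddability relation for countable abelian groups}, Trans. Amer. Math. Soc. \textbf{371} (2019), 2237--2254.

\bibitem{Cam} R.~Camerlo, \emph{Universal analytic preorders arising from surjective functions}, Fund. Math. \textbf{187} (2005), 193--212.

\bibitem{Cor63} A.~L.~S. Corner, \emph{Every countable reduced torsion-free ring is an endomorphism ring}, Proc. London Math. Soc. (3) \textbf{13} (1963), 687--710.

\bibitem{Cor67} A.~L.~S. Corner, \emph{Endomorphism rings of torsion-free abelian groups}, Proc. Internat. Conf. Theory of Groups (Canberra, 1965), Gordon and Breach, 1967, 59--69.

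\bibitem{CG} A.~L.~S. Corner and R.~G\"obel, \emph{Prescribing endomorphism algebras, a unified treatment}, Proc. London Math. Soc. (3) \textbf{50} (1985), 447--479.

\bibitem{FLR} V.~Ferenczi, A.~Louveau and C.~Rosendal, \emph{The complexity of classifying separable Banach spaces up to isomorphism}, J. London Math. Soc. (2) \textbf{79} (2009), 323--345.

\bibitem{Fuc} L.~Fuchs, \emph{Abelian groups}, Springer, 2015.

\bibitem{GLNP} S.~Gao, F.~Li, A.~Nies and G.~Paolini, \emph{The epimorphism relation among countable groups is a complete analytic quasi-order}, preprint, 2025.

\bibitem{GS} R.~G\"obel and S.~Shelah, \emph{Absolutely indecomposable modules}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1641--1649.

\bibitem{Kec} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{LR} A.~Louveau and C.~Rosendal, \emph{Complete analytic equivalence relations}, Trans. Amer. Math. Soc. \textbf{357} (2005), 4839--4866.

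\bibitem{PSa} G.~Paolini and S.~Shelah, \emph{On the existence of uncountable Hopfian and co-Hopfian abelian groups}, arXiv:2107.11290.

\bibitem{PSb} G.~Paolini and S.~Shelah, \emph{Anti-classification results for rigidity conditions in abelian and nilpotent groups}, preprint, 2023.

\bibitem{Prz} A.~J. Prze\'zdziecki, \emph{An almost full embedding of the category of graphs into the category of abelian groups}, Adv. Math. \textbf{257} (2014), 527--545.

\bibitem{Tho} S.~Thomas, \emph{Complete groups are complete co-analytic}, Arch. Math. Logic \textbf{57} (2018), 601--606.

\end{thebibliography}

\end{document}
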